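# Frame-validity games and lower bounds on Frege proofs in intermediate logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We adapt frame-validity games so that they measure the size of proofs. With them we show that Frege systems can be exponentially weaker than extended Frege systems in an intermediate logic, answering a question of Jeřábek. The logic is finitely axiomatizable, has finite width and the finite model property, and is coNP-complete. Our theorems have size $O(n)$ and extended Frege proofs of size $O(n^2)$, whereas their shortest Frege proofs have size $\Theta(2^n)$. No complexity-theoretic assumption is needed.

## 1. Introduction

A mathematician who needs a long expression repeatedly gives it a name. *Extended Frege* systems add this device to ordinary Hilbert-style, or *Frege*, systems [7]. Whether it can shorten proofs superpolynomially is a basic problem of proof complexity. For classical logic it is open, and no superpolynomial lower bound is known for either system.

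More is known about intuitionistic logic $\mathsf{IPC}$ and its extensions. Following conditional results of Buss and Pudlák [5], Hrubeš proved exponential lower bounds for $\mathsf{IPC}$ and for several modal logics [10, 11]. Jeřábek [12] extended them to all intermediate and transitive modal logics of unbounded branching. These bounds count lines. They therefore apply equally to extended Frege and cannot separate the two systems. They also leave out logics of bounded branching, where the separations in [13] are conditional. For many logics of bounded width, an extended Frege lower bound would even imply a classical one [12].

Jeřábek asked whether Frege and extended Frege can be separated for some logic in this setting [13, Question 9.2]. The substructural version of the question is raised in [3]; recent separations there compare the extended Frege systems of different logics [2].

Our method comes from the frame-validity games of Balbiani, Fernández-Duque, Herzig and Iliev [4], which build on the formula-size games of [1, 9]. In [4], a player called Hercules must choose valuations refuting a formula on given frames. One first shows that he has to distinguish certain points, and then uses a *weight function* on *special pairs* to bound the size of his formula. We apply these two steps to the axioms used in a proof. If the conclusion fails in a model, then so does some instance of an axiom. The proof thus supplies Hercules with a refuting valuation, and it must contain formulas defining that valuation.

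We define a logic $\mathsf L_9$ by three axioms about antichains and prove the following.

1. $\mathsf L_9$ has width nine and the finite model property, and it is coNP-complete.
2. It has theorems $\varphi_n$ of size $O(n)$ with extended Frege proofs of size $O(n^2)$, and with Frege proofs of $O(n)$ lines.
3. The shortest Frege proofs of $\varphi_n$ have size $\Theta(2^n)$.
4. An exponential separation also holds in every finitely axiomatizable modal companion of $\mathsf L_9$.

To our knowledge, this is the first separation of Frege from extended Frege for an intermediate logic. It also appears to be the first superpolynomial Frege lower bound for an intermediate logic in coNP. The logic is designed for the purpose, and the problem for $\mathsf{IPC}$ itself remains open.

Section 2 fixes notation. Section 3 describes a game on intuitionistic models, and Section 4 turns it into a game on proofs. Section 5 introduces $\mathsf L_9$ and the hard theorems. Sections 6 and 7 prove the upper and lower bounds. Section 8 treats modal companions, and Section 9 concludes.

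## 2. Technical preliminaries

Formulas are built from variables, $\bot$ and $\top$ using $\wedge$, $\vee$ and $\to$, where $\to$ binds least strongly. The *size* of a formula is the number of nodes in its syntax tree. The size of a proof is the sum of the sizes of its lines.

A *frame* is a partial order $(W,\le)$. We say that $y$ *sees* $w$ if $y\le w$, and that $y$ *misses* $w$ otherwise. A *model* is a frame with a valuation assigning an upward closed set to each variable. Truth is defined as usual. In particular, $\theta_1\to\theta_2$ is false at $y$ exactly when $y$ sees a point at which $\theta_1$ is true and $\theta_2$ is false. Truth is preserved upwards, and $\mathsf{IPC}$ is sound and complete for this semantics [6].

For a finite set $\Gamma$ of formulas, the *Frege system* for $\mathsf{IPC}+\Gamma$ has modus ponens as its only rule. Its axioms are the substitution instances of the members of $\Gamma$ and of a fixed finite axiomatization of $\mathsf{IPC}$. Proofs are sequences of formulas, and lines may be reused.

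An *extended Frege* proof may also contain lines $s\leftrightarrow\theta$, where the variable $s$ does not occur in $\theta$, in earlier lines, or in the last line.

Any two finite systems of schematic rules with the same consequence relation simulate each other polynomially. Likewise, the Frege system of a logic polynomially simulates that of any smaller logic [13, Section 2.2]. Our exponential separation is therefore independent of the axiomatization.

We will use McKay's theorem [14]: an intermediate logic axiomatized by formulas without $\vee$ has the finite model property.

## 3. A formula-complexity game on models

The following is an intuitionistic version of the game on models in [4], whose names for the players we keep. The new ingredient is the move for implication.

**Definition 3.1.** Fix a model and two sets of points $A_0,B_0$. In the *$\langle A_0,B_0\rangle$-game*, Hercules and the Hydra build a tree whose nodes are labelled by pairs of sets. Initially there is a single open leaf, labelled $\langle A_0,B_0\rangle$. At each turn Hercules takes an open leaf, labelled $\langle A,B\rangle$, and marks it with a symbol by one of these moves.

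**Variable-move.** He chooses a variable that is true throughout $A$ and false throughout $B$. The leaf is closed.

**$\bot$- and $\top$-moves.** These are allowed if $A=\varnothing$, respectively $B=\varnothing$. The leaf is closed.

**$\vee$-move.** He writes $A=A_1\cup A_2$. The daughters are $\langle A_1,B\rangle$ and $\langle A_2,B\rangle$.

**$\wedge$-move.** He writes $B=B_1\cup B_2$. The daughters are $\langle A,B_1\rangle$ and $\langle A,B_2\rangle$.

**$\to$-move.** For each $b\in B$ he picks a point seen by $b$, and these points form a set $B'$. The Hydra picks a set $A'$ of points, each seen by some member of $A$. Hercules writes $A'=A_1\cup A_2$. The daughters are $\langle B',A_1\rangle$ and $\langle A_2,B'\rangle$, in that order.

New daughters are open. A finite tree without open leaves is *closed*. The Hydra plays *greedily* if she always takes $A'$ as large as possible.

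The marks at and below a node $\eta$ of a closed tree form the syntax tree of a formula $\psi_\eta$.

**Theorem 3.2.**

1. *If $\theta$ is true throughout $A_0$ and false throughout $B_0$, then Hercules can force a closed tree that is the syntax tree of $\theta$.*
2. *Suppose that a tree is closed, the Hydra played greedily, and $\eta$ is labelled $\langle A,B\rangle$. Then $\psi_\eta$ is true throughout $A$ and false throughout $B$. In particular, $A\cap B=\varnothing$.*

*Proof.* Both claims follow by induction, and only implication needs comment.

For (1), let $\theta=\theta_1\to\theta_2$. Above each point of $B_0$, Hercules picks a point where $\theta_1$ is true and $\theta_2$ is false. Each point offered by the Hydra either falsifies $\theta_1$ or satisfies $\theta_2$. He puts it in $A_1$ or $A_2$ accordingly.

For (2), let $\psi_\eta=\theta_1\to\theta_2$. By induction, $\theta_1$ is true and $\theta_2$ is false throughout $B'$, so $\psi_\eta$ is false throughout $B$. Every point seen from $A$ lies in $A_1\cup A_2$, and hence falsifies $\theta_1$ or satisfies $\theta_2$. So $\psi_\eta$ is true throughout $A$. ∎

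## 4. A formula-complexity game on proofs

In a frame-validity game, Hercules chooses his refuting valuations for free. We make him pay for their definitions.

**Definition 4.1.** Let $\Gamma$ be a finite set of formulas, $\mathcal M$ a model with domain $W$, and $O\subseteq W$. The *$(\Gamma,\mathcal M,O)$-game* has two stages.

**Hercules selects valuations.** He chooses upward closed sets $X_1,\dots,X_r\subseteq W$. For every $o\in O$, some member of $\Gamma$ must be false at a point seen by $o$, under a valuation that gives each of its variables a value among $X_1,\dots,X_r$.

**Formula games on the model.** For each $i$, the players play the $\langle X_i,W\setminus X_i\rangle$-game on $\mathcal M$.

If all $r$ trees are closed, the *cost* of the match is their total number of variable-moves.

**Theorem 4.2.** *Suppose that $\varphi$ is false in $\mathcal M$ at every point of $O$, and has a Frege proof of size $\ell$ in $\mathsf{IPC}+\Gamma$. Then Hercules can finish the $(\Gamma,\mathcal M,O)$-game at cost at most $\ell$.*

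*Proof.* For each line introduced as an instance of some $\gamma\in\Gamma$, list the formulas substituted for the variables of $\gamma$. This gives formulas $\theta_1,\dots,\theta_r$ with disjoint occurrences in the proof, so their total size is at most $\ell$. Hercules takes $X_i$ to be the truth set of $\theta_i$.

Let $o\in O$. The axioms of $\mathsf{IPC}$ are true at $o$, and modus ponens preserves truth at $o$. Since $\varphi$ is false there, so is one of the instances of $\Gamma$ in the proof. The selection is therefore legal. Hercules finishes using Theorem 3.2(1). ∎

## 5. The antichain axioms

For $1\le i\le 9$, let
$$\delta_i=\bigwedge_{1\le j\le 9,\ j\ne i}p_j\to p_i .$$

**Definition 5.1.** Put $\mathsf L_9=\mathsf{IPC}+\Gamma$, where $\Gamma=\{\alpha_0,\alpha_3,\beta\}$ and
$$
\begin{aligned}
\alpha_0&=\delta_1\vee(\delta_1\to\delta_2\vee\dots\vee\delta_9),\\
\alpha_3&=\delta_1\vee\delta_2\vee\delta_3\vee\big(\delta_1\wedge\delta_2\wedge\delta_3\to\delta_4\vee(\delta_4\to\delta_5\vee\dots\vee\delta_9)\big),\\
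\beta&=\bigvee_{0\le i\le 9}\Big(\bigwedge_{0\le j\le 9,\ j\ne i}p_j\to p_i\Big).
\end{aligned}
$$

The formula $\beta$ is a familiar width axiom. It is valid on a frame exactly when no point sees ten pairwise incomparable points. The other two axioms restrict how much of a nine-element antichain a point can miss.

A *$c$-configuration* consists of points $y\le u\le w$ and an antichain $\{y_1,\dots,y_9\}$ seen by $y$, such that $u$ misses exactly $c$ points of the antichain and $w$ misses exactly $c+1$.

**Lemma 5.2.** *Let $c\in\{0,3\}$.*

1. *If $\alpha_c$ is false at $y$, then there is a $c$-configuration starting at $y$ in which $p_j$ is true at $y_i$ exactly when $j\neq i$.*
2. *If a frame contains a $c$-configuration, then $\alpha_c$ is not valid on it.*

*Proof.* (1) Unfolding $\alpha_c$ gives points $y\le u\le w$, with $u=y$ if $c=0$, such that:

- $\delta_1,\dots,\delta_c$ are false at $y$ and true at $u$;
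- $\delta_{c+1}$ is false at $u$ and true at $w$;
- the remaining $\delta_i$ are false at $w$.

For each $i$, choose a witness $y_i$ to the stated failure of $\delta_i$, above $y$, $u$ or $w$ respectively. Then $p_j$ is true at $y_i$ exactly when $j\ne i$, so the $y_i$ form an antichain. A point satisfying $\delta_i$ misses $y_i$, which gives the required counts.

(2) Number the antichain so that $u$ misses $y_1,\dots,y_c$ and $w$ also misses $y_{c+1}$. Make $p_i$ true at the points that miss $y_i$. Then $\delta_i$ has the same truth set as $p_i$, and $\alpha_c$ is false at $y$. ∎

**Proposition 5.3.** *The logic $\mathsf L_9$ has the finite model property and is coNP-complete.*

*Proof.* All disjunctions in $\Gamma$ occur positively. A positive occurrence of $\theta_1\vee\theta_2$ in an axiom can be replaced by a fresh variable $g$, provided we add the antecedents $\theta_1\to g$ and $\theta_2\to g$ to the axiom. The new axiom follows from the old by monotonicity, and the old follows from the new by substituting $\theta_1\vee\theta_2$ for $g$. Working from the innermost disjunctions outwards, we obtain an axiomatization without $\vee$. McKay's theorem gives the finite model property.

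Let $\varphi\notin\mathsf L_9$, and take a finite rooted countermodel on a frame for $\mathsf L_9$. Keep only the root and, for each subformula, the maximal points at which it is false. There are at most nine such points per subformula.

This restriction preserves the truth values of all subformulas. Indeed, at a maximal point falsifying an implication, the antecedent is true and the consequent is false. It creates no new antichains or configurations, so by Lemma 5.2 the smaller frame still validates $\mathsf L_9$. The frame conditions can be checked in polynomial time, and hence $\mathsf L_9\in\mathrm{coNP}$.

Finally, $\mathsf L_9$ is consistent. By Glivenko's theorem, $\varphi$ is a classical tautology exactly when $\neg\neg\varphi\in\mathsf L_9$. This gives coNP-hardness. ∎

The hard theorems use a variable $q$ and, for each $k$, variables $x_{k,0},\dots,x_{k,7},z_k$. With $s$ a further variable, put
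$$
\begin{aligned}
d_{k,i}&=\bigwedge_{0\le j\le 7,\ j\ne i}x_{k,j}\to x_{k,i}\qquad(0\le i\le7),\\
C_k&=x_{k,1}\wedge\dots\wedge x_{k,7},\\
S_k&=d_{k,2}\vee\dots\vee d_{k,7},\\
E_k(s)&=C_k\wedge s\to x_{k,0},\\
E'_k(s)&=C_k\wedge(s\to x_{k,0})\to x_{k,0},\\
\mu_k(s)&=E_k(s)\vee E'_k(s).
\end{aligned}
$$
Note that $d_{k,0}$ is $C_k\to x_{k,0}$. Next put
$$
\begin{aligned}
U_k&=d_{k,1}\wedge d_{k,2}\wedge d_{k,3}\to z_k\vee d_{k+1,0},\\
V_k&=d_{k,1}\to S_k\vee d_{k+1,0},\\
H_k&=(U_k\vee V_k\vee d_{k,1}\to z_{k+1})\wedge\bigwedge_{i\in\{0,4,5,6,7\}}(C_{k+1}\wedge d_{k,i}\to x_{k+1,0}),\\
G_k&=d_{k,1}\vee(d_{k,1}\to S_k\vee z_k).
\end{aligned}
$$
Let $J_0=(\mu_0(q)\to z_0)$ and $J_{k+1}=J_k\wedge H_k$, and define
$$\varphi_n=J_n\to G_n.$$
This formula has size $O(n)$.

The intended picture is a stack of nine-element antichains. At level $k$, seven points are named by the variables $x_{k,1},\dots,x_{k,7}$. The other two, the *twins*, share the variable $x_{k,0}$. If $s$ tells the twins apart, then $\mu_k(s)$ says that one of them is missed.

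The axiom $\alpha_0$ forces one twin of the next level to miss a twin of level $k$, while $\alpha_3$ forces the other to see both. So $\mu_k(s)$ tells the next twins apart, at the price of two copies of $s$.

**Theorem 5.4.** *Each $\varphi_n$ belongs to $\mathsf L_9$, and:*

1. *it has an extended Frege proof of size $O(n^2)$;*
2. *it has a Frege proof with $O(n)$ lines and size $O(2^n)$;*
3. *each of its Frege proofs has size at least $2^n$.*

## 6. The upper bounds

**Lemma 6.1.** *The following formulas belong to $\mathsf L_9$:*
$$(\mu_k(s)\to z_k)\to G_k,\tag{1}$$
$$H_k\wedge(\mu_k(s)\to z_k)\to\big(\mu_{k+1}(\mu_k(s))\to z_{k+1}\big).\tag{2}$$

*Proof.* Write $d_i,S,E,E'$ for $d_{k,i},S_k,E_k(s),E'_k(s)$. Let $\bar s=(s\to x_{k,0})$, and substitute
$$p_i:=x_{k,i}\quad(1\le i\le7),\qquad p_8:=\bar s,\qquad p_9:=\bar s\to x_{k,0}.$$
The conjunction of the last two formulas is intuitionistically equivalent to $x_{k,0}$. Hence $\delta_1,\dots,\delta_7$ become equivalent to $d_1,\dots,d_7$. Also, $\delta_8$ becomes equivalent to $E$, and $\delta_9$ to $E'$.

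We may permute the variables of an axiom before substituting. Thus $\mathsf L_9$ contains
$$d_1\vee(d_1\to S\vee E\vee E'),\tag{3}$$
$$d_1\vee d_2\vee d_3\vee\big(d_1\wedge d_2\wedge d_3\to E\vee(E\to d_4\vee\dots\vee d_7\vee E')\big),\tag{4}$$
and the formula $(4')$ obtained from (4) by exchanging $E$ and $E'$. Formula (1) follows at once from (3). We also note that $\mathsf{IPC}$ proves
$$E\wedge E'\to d_0.\tag{5}$$

For (2), let $N=E\vee E'$. Consider a model in which (3), (4), $(4')$, $H_k$ and $N\to z_k$ are true everywhere, and let $z_{k+1}$ be false at $y$. By the completeness of $\mathsf{IPC}$, it suffices to show that $E_{k+1}(N)$ and $E'_{k+1}(N)$ are both false at $y$.

By $H_k$, the formulas $U_k$, $V_k$ and $d_1$ are false at $y$. So there are $u,v\ge y$ such that:

- at $u$, the formulas $d_1,d_2,d_3$ are true, while $z_k$ and $d_{k+1,0}$ are false;
- at $v$, the formula $d_1$ is true, while $S$ and $d_{k+1,0}$ are false.

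By (3), $N$ is true at $v$. Since $d_{k+1,0}$ is false there, $v$ sees a point at which $C_{k+1}$ and $N$ are true and $x_{k+1,0}$ is false. Hence $E_{k+1}(N)$ is false at $y$.

Since $S$ is false at $v$, the formulas $d_2$ and $d_3$ are false at $y$. Since $z_k$ is false at $u$, so are $E$ and $E'$. It follows from (4) and $(4')$ that $u$ satisfies
$$E\to d_4\vee\dots\vee d_7\vee E'\qquad\text{and}\qquad E'\to d_4\vee\dots\vee d_7\vee E.\tag{6}$$

Choose $w\ge u$ with $C_{k+1}$ true and $x_{k+1,0}$ false. We claim that $w$ satisfies $N\to x_{k+1,0}$. Otherwise there is $w'\ge w$ with $N$ true and $x_{k+1,0}$ false. By $H_k$, all of $d_0,d_4,\dots,d_7$ are false at $w'$. By (6), both $E$ and $E'$ are then true at $w'$, contradicting (5). This proves the claim, and so $w$ witnesses that $E'_{k+1}(N)$ is false at $y$. ∎

*Proof of Theorem 5.4(1) and (2).* Up to renaming variables, (1) and (2) do not depend on $k$. They therefore have Frege proofs of constant size.

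Let $N_0=q$ and $N_{k+1}=\mu_k(N_k)$, so that $N_k$ has size $O(2^k)$. We derive
$$J_k\to(\mu_k(N_k)\to z_k)\tag{7}$$
for $k=0,\dots,n$. The case $k=0$ is trivial. To pass from $k$ to $k+1$, substitute $N_k$ for $s$ in the proof of (2). This step takes a constant number of lines, each of size $O(2^k+n)$. At the end, (1) gives $\varphi_n$. This proves item 2.

For item 1, let $s_0=q$ and introduce the extension axioms $s_{k+1}\leftrightarrow\mu_k(s_k)$. Each of them yields $\mu_{k+1}(s_{k+1})\leftrightarrow\mu_{k+1}(\mu_k(s_k))$ by a derivation of constant size. We can therefore derive (7) with $s_k$ in place of $N_k$. There are $O(n)$ lines, each of size $O(n)$. ∎

## 7. The lower bound

We build a model $\mathcal M_n$ and consider the game of Definition 4.1 on it. The model has one root for each binary string of length $n$. The string records which twin is missed at each level. Hiding a single missing successor in this way is an idea from the study of modal succinctness [8, 9].

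### 7.1. The model

For every binary string $\rho$ of length at most $n$, take a *block* of eleven points
$$a_{\rho,1},\dots,a_{\rho,7},\quad t^0_\rho,\ t^1_\rho,\quad u_\rho,\ v_\rho .$$
We omit $\rho$ when the block is clear. The points $t^0,t^1$ are its *twins*, and its *level* is the set $\Lambda_\rho=\{a_1,\dots,a_7,t^0,t^1\}$.

Every point sees itself. Inside a block, the only further relations are that $u$ sees $t^0$ and $a_7$, and $v$ sees $t^1$ and $a_7$.

For $j\in\{0,1\}$, each point of block $\rho j$ sees every point in the blocks of the proper prefixes of $\rho$. What it sees in block $\rho$ is given by the table.

| Point of block $\rho j$ | Points seen in block $\rho$ | Number of points of $\Lambda_\rho$ missed |
|---|---|---|
| $a_1,\dots,a_6$ | all | 0 |
| $v$ | $a_2,\dots,a_7,\ t^j$ | 2 |
| $u$ | $a_4,\dots,a_7,\ t^0,t^1,u,v$ | 3 |
| $t^0$ | $a_4,\dots,a_7,\ t^0,t^1$ | 3 |
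| $t^1$ | $a_4,\dots,a_7,\ t^j$ | 4 |
| $a_7$ | $a_4,\dots,a_7$ | 5 |

For each string $\pi$ of length $n$, add two more points. The point $e_\pi$ sees every point in the blocks of the prefixes of $\pi$, except $a_{\pi,1}$. The point $o_\pi$ sees $e_\pi$ and every point in those blocks. There are no other relations. Let $O=\{o_\pi:\pi\in\{0,1\}^n\}$.

The relation is a partial order. For transitivity, note that each row of the table is upward closed within block $\rho$. Moreover, the row for $u$ contains those for $t^0$ and $a_7$, and the row for $v$ contains those for $t^1$ and $a_7$.

The valuation is as follows, where $\rho$ ranges over the strings of length $k$.

- For $1\le i\le 7$, $x_{k,i}$ is false exactly at the points that see some $a_{\rho,i}$.
- $x_{k,0}$ is false exactly at the points that see a twin of some $\rho$.
- $z_k$ is false exactly at the points that see both $u_\rho$ and $v_\rho$ for some $\rho$.
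- $q$ is true only at the maximal point $t^0_\varepsilon$, where $\varepsilon$ is the empty string.

All other variables are false everywhere.

**Lemma 7.1.** *The formula $\varphi_n$ is false at every point of $O$.*

*Proof.* The formula $d_{k,i}$ has the same truth set as $x_{k,i}$. The points where $C_k$ is true and $x_{k,0}$ is false are exactly the twins of the strings of length $k$, because any other point seeing such a twin also sees $a_7$ in its block.

We first check that $J_n$ is true everywhere. A point falsifying $z_0$ sees both twins of $\varepsilon$. Of these, $t^0$ falsifies $E_0(q)$ and $t^1$ falsifies $E'_0(q)$. Hence $J_0$ is true.

Now let $|\rho|=k<n$. Each twin of $\rho j$ sees $a_{\rho,4},\dots,a_{\rho,7}$ and a twin of $\rho$. This verifies the last five conjuncts of $H_k$. A point falsifying $z_{k+1}$ sees $u_{\rho j}$, $v_{\rho j}$ and $a_{\rho,1}$ for some such $\rho j$. By the table, these points falsify $U_k$, $V_k$ and $d_{k,1}$, respectively. This verifies the first conjunct.

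Finally, $d_{n,1}$ is false at $o_\pi$. At $e_\pi$ it is true, whereas $S_n$ and $z_n$ are false. So $G_n$ is false at $o_\pi$. ∎

### 7.2. Selection of the valuations

The first stage of the game leaves Hercules little freedom.

**Lemma 7.2.** *Among the points seen by $o_\pi$, every antichain has at most nine elements. Those with exactly nine are the levels $\Lambda_\rho$, for $\rho$ a prefix of $\pi$.*

*Proof.* An antichain containing $o_\pi$ or $e_\pi$ has at most two elements. Any other antichain lies in one block or in two consecutive blocks.

A single block is covered by the nine chains $\{a_1\},\dots,\{a_7\},\{u,t^0\},\{v,t^1\}$. An antichain of size nine meets all of them. It then contains $a_7$, which excludes $u$ and $v$, so it is the level.

Suppose that an antichain meets both block $\rho j$ and block $\rho$. In block $\rho j$ it avoids $a_1,\dots,a_6$, so it has at most three points there. In block $\rho$ it avoids $a_4,\dots,a_7$, so it has at most five points there. Its size is at most eight. ∎

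**Lemma 7.3.** *In any legal selection $X_1,\dots,X_r$ in the $(\Gamma,\mathcal M_n,O)$-game, and for every $\pi\in\{0,1\}^n$, some $X_i$ contains exactly one twin of $\pi$.*

*Proof.* We work among the points seen by $o_\pi$. By Lemma 7.2, no valuation falsifies $\beta$ there, and the antichain in any configuration is a level $\Lambda_\rho$.

We count how many points of $\Lambda_\rho$ a point can miss. Points of block $\rho$, or of the blocks of its proper prefixes, miss at least seven. The counts for the next block along $\pi$ are in the table. Points of later blocks, and $o_\pi$, miss none. The point $e_\pi$ misses one if $\rho=\pi$, and none otherwise.

Thus a point missing three is $u_{\rho j}$ or $t^0_{\rho j}$, and a point missing four is $t^1_{\rho j}$. Neither of the former sees the latter. So there is no $3$-configuration, and Hercules cannot falsify $\alpha_3$.

He must therefore falsify $\alpha_0$. The antichain of the resulting $0$-configuration can only be $\Lambda_\pi$. By Lemma 5.2(1), any two of its points differ on one of $p_1,\dots,p_9$. This applies in particular to the twins. ∎

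### 7.3. The formula game on the model

The twins are our special pairs. A label $\langle A,B\rangle$ *splits* a string $\rho$ if one twin of $\rho$ is in $A$ and the other is in $B$. A set of strings is *prefix-free* if none of its members is a proper prefix of another.

**Definition 7.4.** The *weight* $f(\eta)$ of a node is the largest size of a prefix-free set of strings all of which are split by the label of $\eta$.

Counting all split strings would not work. The order is reflexive, so an $\to$-move can keep a special pair and also reach the pair above it. Requiring the set to be prefix-free prevents us from counting both.

**Lemma 7.5.** *Let $T$ be a closed game tree on $\mathcal M_n$ in which the Hydra played greedily.*

1. *A variable-move has weight at most $1$, and a $\bot$- or $\top$-move has weight $0$.*
2. *If $\eta$ has daughters $\eta_1,\eta_2$, then $f(\eta)\le f(\eta_1)+f(\eta_2)$.*

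*Consequently, the number of variable-moves in $T$ is at least the weight of its root.*

*Proof.* (1) The twins of a nonempty string see the same points of the forms $a_{\rho,i}$, $u_\rho$ and $v_\rho$. They see twins in the same blocks, and both falsify $q$. So they agree on all variables, and a variable-move can split only $\varepsilon$. A label with an empty side splits nothing.

(2) Let $\eta$ be labelled $\langle A,B\rangle$, and let $\Pi$ be a prefix-free set of $f(\eta)$ strings that it splits. After a $\vee$- or $\wedge$-move, each member of $\Pi$ is split by one of the daughters, and the inequality follows.

Consider an $\to$-move, with $A',B',A_1,A_2$ as in Definition 3.1. Since the Hydra is greedy, $A'$ contains every point seen from $A$. Theorem 3.2(2), applied to both daughters, gives
$$A'\cap B'=\varnothing.\tag{8}$$

Fix $\rho\in\Pi$. Let $l\in A$ and $b\in B$ be its twins, and let $b'\in B'$ be the point that Hercules picked above $b$. By (8), $l$ misses $b'$. The definition of the order leaves two possibilities.

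**Case 1: $b'=b$.** Since $l\in A'$, the pair $\langle A',B'\rangle$ splits $\rho$. Put $\rho^*=\rho$.

**Case 2: $\rho=\tau j$, $b=t^0_\rho$ and $b'=t^{1-j}_\tau$.** Now $l=t^1_\rho$ sees $t^j_\tau$, so $\langle A',B'\rangle$ splits $\tau$. Put $\rho^*=\tau$.

In Case 2, no other member of $\Pi$ has $\tau$ as a prefix. Indeed, since $\Pi$ is prefix-free, such a member would have $\tau(1-j)$ as a prefix. Both of its twins would then see $t^{1-j}_\tau=b'$. One of these twins is in $A$, so $b'\in A'$, contrary to (8).

Now let $\rho,\sigma\in\Pi$ be distinct. If $\rho^*$ were a prefix of $\sigma^*$, including the case of equality, it would be a prefix of $\sigma$. In Case 1 this contradicts the choice of $\Pi$, and in Case 2 it contradicts the previous paragraph. Hence $\{\rho^*:\rho\in\Pi\}$ is prefix-free and has $|\Pi|$ elements.

Each string in this set has one twin in $B'$ and the other in $A_1$ or $A_2$. It is therefore split by one of the daughters. This proves (2).

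The final assertion follows by induction on $T$. ∎

*Proof of Theorem 5.4(3).* Suppose that $\varphi_n$ has a Frege proof of size $\ell$. By Lemma 7.1 and Theorem 4.2, Hercules can finish the $(\Gamma,\mathcal M_n,O)$-game at cost at most $\ell$. Let the Hydra play greedily.

By Lemma 7.3, each string of length $n$ is split at the root of one of the resulting trees. These $2^n$ strings form a prefix-free set, so the weights of the roots add up to at least $2^n$. By Lemma 7.5, the cost is at least $2^n$. Hence $\ell\ge2^n$. ∎

## 8. Modal companions

Let $\mathsf T$ be the Gödel translation, which puts $\Box$ in front of every variable and every implication. The *modal companions* of $\mathsf L_9$ are the normal logics between $\mathsf{S4}\oplus\mathsf T(\Gamma)$ and $\mathsf{Grz}\oplus\mathsf T(\Gamma)$ [6, Chapter 9]. Modal Frege systems have necessitation as an additional rule.

**Theorem 8.1.** *In every finitely axiomatizable modal companion of $\mathsf L_9$, the formulas $\mathsf T(\varphi_n)$ have extended Frege proofs of polynomial size and require Frege proofs of size $2^{\Omega(n)}$.*

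*Proof.* For the upper bound, work in $\mathsf{S4}\oplus\mathsf T(\Gamma)$ and translate the proof from Section 6 line by line. By induction on $\theta$, the equivalences $\mathsf T(\theta)\leftrightarrow\Box\mathsf T(\theta)$ have polynomial-size $\mathsf{S4}$ proofs. Hence translated axiom instances have polynomial-size proofs. For the same reason, the translation of $s\leftrightarrow\theta$ has a short derivation from the extension axiom $s\leftrightarrow\mathsf T(\theta)$. Modus ponens is simulated using $\Box p\to p$.

For the lower bound, it suffices to treat $\mathsf{Grz}\oplus\mathsf T(\Gamma)$. The frame of $\mathcal M_n$ is a finite partial order, so it validates $\mathsf{Grz}$. Both rules preserve truth throughout the set of points seen by $o_\pi$.

A proof of $\mathsf T(\varphi_n)$ must therefore contain, for each $\pi$, an instance of some $\mathsf T(\gamma)$ with $\gamma\in\Gamma$ that fails at one of these points. If this instance substitutes $\theta_i$ for $p_i$, then $\gamma$ fails there when $p_i$ is given the truth set of $\Box\theta_i$. These truth sets give Hercules a legal selection.

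Add a move for Boolean negation, whose single daughter is labelled $\langle B,A\rangle$. Express material implication by negation and disjunction, and treat $\Box\theta$ as the $\to$-move for $\top\to\theta$. This does not change the number of occurrences of variables. Theorem 3.2 still holds, since its proof did not use upward preservation of truth. The new move preserves weight, so Lemma 7.5 holds as well. As before, the proof contains at least $2^n$ occurrences of variables. ∎

## 9. Conclusion

Frame-validity games identify the distinctions that a valuation must make in order to refute an axiom. When the valuation has to be defined inside a proof, those distinctions have a measurable cost. This gave an exponential separation of Frege from extended Frege in an intermediate logic whose decision problem is no harder than that of classical logic.

The argument needs models on frames where some axiom is invalid. It therefore says nothing about $\mathsf{IPC}$, whose axioms hold on every frame.

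**Question 9.1.** Does the Frege system for $\mathsf{IPC}$ polynomially simulate its extended Frege system? What about the logics axiomatized by a width axiom alone?

We chose width nine to keep Lemma 7.2 simple, and did not try to minimize it.

**Question 9.2.** What is the least width of a finitely axiomatizable intermediate logic in which the two systems are exponentially separated? In particular, does width two suffice?
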